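# The Maximal Breakdown Point of Affine Equivariant Location Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension one, the median withstands the corruption of any minority of the sample. Whether an affine equivariant estimator can do the same in $\mathbb R^d$ is an old question in robust statistics, since the classical constructions lose about $d/2$ observations. We determine the largest possible breakdown point for every sample size $n$, every dimension $d$, and every bound on the number of observations in a hyperplane. For samples in general position, the breakdown point of the median is attainable when $n\ge 6d-2$, and unattainable when $n<6d-4$, except for four points in the plane. Below this threshold the optimum follows an explicit staircase. The optimal estimator is based on a trimming approach, and the matching bound comes from a degenerate simplex. We also solve the corresponding problem for location functionals under total variation contamination.

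## 1 Introduction

Location estimation is the problem of summarizing a cloud of points by a single center. Two requirements are commonly placed on this summary. It should not depend on the coordinates in which the data were recorded, and it should stay within reach when part of the data is corrupted. The sample mean meets the first requirement and the coordinatewise median meets the second. This paper determines how far both can be met together.

Let $n>d$, and write $[n]=\{1,\dots,n\}$. An estimator $T:(\mathbb R^d)^n\to\mathbb R^d$ is *affine equivariant* if $T(gY)=gT(Y)$ for every sample $Y$ and every affine bijection $g$. Following [6], its *breakdown number* at $X=(x_1,\dots,x_n)$ is
$$
b(T,X)=\min\Big\{m\ \Big|\ \sup\big\{\|T(Y)\| : y_a\ne x_a\text{ for at most }m\text{ indices }a\big\}=\infty\Big\},
$$
and its breakdown point is $b(T,X)/n$. We denote by $h(X)$ the largest number of points of $X$ in one affine hyperplane, counted with multiplicity. The sample is in *general position* when $h(X)=d$.

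Translation equivariance alone implies
$$
b(T,X)\le \lceil n/2\rceil, \tag{1}
$$
with equality for the univariate median [9]. Trimming-based estimators, such as the minimum volume ellipsoid and the minimum covariance determinant [11], can be tuned to reach
$$
\lceil (n-d)/2\rceil \tag{2}
$$
in general position [9]. The value (2) is optimal for scatter estimation [3]. For location, Zuo [12] gained up to one observation when $n$ is large compared with $d$. The Tukey median guarantees a proportion $1/(d+1)$ [5]. The gap between (1) and (2) is already present in [9], and it is raised as an open problem in the discussion of [4a] and in [4b].

Two contributions come closest to ours. Davies and Gather [4b] gave a planar example, based on a triangle, in which affine equivariance limits the breakdown point to $1/3$. Zuo [13] announced projection-based estimators with the breakdown point of the median. We understand that [4a, 4b] still regard the question as unresolved under the standard definitions. In any case, our results show that no estimator can have this property in general position for all $n$ and $d$. To our knowledge, the exact optimum has not been determined before. This account of the older literature is given from memory, and no proof below depends on it.

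Our starting point is the trimming approach of Brécheteau, Fischer and Levrard [1], which builds on [2, 7]. There, the data select a sub-measure of the empirical distribution, and an estimator stays bounded because the selected part retains enough clean mass. Breakdown occurs when noise and signal can exchange their roles. We apply this idea to all plausible trimming sets at once. Each of them confines the estimator to a Bregman ball around its trimmed mean. We rank the sets by their conditioning rather than by their distortion, and ask when all the balls have a common point. This turns out to be an extremal question about overlaps of sets, which can be solved exactly.

Section 2 introduces the critical contamination level $\beta_d$, the trimming sets and their balls, and ends with the definition of our estimator.

The main results are stated in Section 3. A single estimator has breakdown number at least $\lceil n\beta_d(h(X)/n)\rceil$ at every sample $X$, and no affine equivariant estimator improves on this guarantee for any value of $h$. We then treat functionals, and show that optimal breakdown is compatible with full efficiency.

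Proofs are given in Sections 4 and 5. They use only the theorems of Helly and Hall and the centerpoint theorem, which are recalled where needed.

## 2 Location estimation with overlapping trimming sets

### 2.1 The critical contamination level

**Definition 1.** For $\varepsilon\in(0,1)$, let $\ell=\ell(\varepsilon)=\lceil 1/\varepsilon\rceil$ and
$$
\gamma(\varepsilon)=1-2\varepsilon+\frac{2(\ell\varepsilon-1)}{\ell(\ell-1)} .
$$
For $\delta\in[0,1]$, the *critical level* is
$$
\beta_d(\delta)=\min\Big\{\varepsilon\ge \tfrac1{d+1}\ \Big|\ \gamma(\varepsilon)\le\delta\Big\}.
$$

The function $\gamma$ vanishes on $[1/2,1)$. For $\ell\ge3$, it is affine on $[1/\ell,1/(\ell-1))$ with slope $-2+2/(\ell-1)\le-1$, and it jumps downwards at the endpoints. It is therefore right-continuous, and strictly decreasing on $(0,1/2]$. It follows that $\beta_d$ is well defined, continuous and non-increasing, with values in $[1/(d+1),1/2]$. Moreover, for $\varepsilon\in(0,1)$,
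$$
\varepsilon\ge\beta_d(\delta)\iff \ell(\varepsilon)\le d+1\ \text{ and }\ \gamma(\varepsilon)\le\delta. \tag{3}
$$

We have $\beta_1=1/2$ and $\beta_2(\delta)=\max\{1/3,\min(1/2,\,2/3-\delta)\}$. For $d\ge3$, the first steps are the following.

| $\delta$ | $[0,\frac16]$ | $[\frac16,\frac13]$ | $[\frac13,\frac7{18}]$ | $[\frac7{18},\frac12]$ |
|---|---|---|---|---|
| $\beta_d(\delta)$ | $\frac12$ | $\frac23-\delta$ | $\frac13$ | $\frac58-\frac34\delta$ |

Plateaus at the heights $1/\ell$ alternate with linear pieces until the height $1/(d+1)$ is reached. Since $\gamma(\varepsilon)\ge1-2\varepsilon$, we have $\beta_d(\delta)\ge(1-\delta)/2$, the level that corresponds to (2). Equality holds only at the points $\delta=1-2/\ell$, for $2\le\ell\le d+1$.

The next lemma explains the role of $\beta_d$: below the critical level, large sets with small pairwise overlaps have a common part.

**Lemma 2.** *Let $S_1,\dots,S_L$ be events of a probability space $(\Omega,\mathbb P)$, with $L\le d+1$, and let $\delta_1,\dots,\delta_L\in[0,1]$. Assume that*
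$$
1-\mathbb P(S_i)<\beta_d(\delta_i)\quad\text{for all }i,\qquad \mathbb P(S_i\cap S_j)\le\min(\delta_i,\delta_j)\quad\text{for all }i\ne j .
$$
*Then $\mathbb P(S_1\cap\dots\cap S_L)>0$.*

The proof is given in Section 4.1.

### 2.2 Trimming sets and their Bregman balls

Fix a sample $Y=(y_1,\dots,y_n)$. For $S\subset[n]$, let $Y_S$ be the corresponding subsample. We say that $S$ *spans* if $Y_S$ is contained in no hyperplane. A *basis* is a spanning set of $d+1$ indices.

**Definition 3.** A *trimming set* of $Y$ is a set $S\subset[n]$ such that
$$
1-|S|/n<\beta_d\big(h(Y_S)/n\big).
$$
Its *conditioning* $\kappa(Y_S)\ge1$ is the largest Euclidean norm of the vector of barycentric coordinates of a point of $Y_S$ in a basis contained in $S$. We set $\kappa(Y_S)=1$ if $S$ does not span. For a fixed parameter $\lambda\ge1$, the *ball* of $S$ is
$$
E(S)=\Big\{\sum_{a\in S}w_ay_a\ \Big|\ \sum_{a\in S}w_a=1,\ \|w\|_2\le\lambda\,\kappa(Y_S)\Big\}.
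$$

The set $[n]$ is always a trimming set. Each $E(S)$ is compact and convex, and contains $Y_S$.

Suppose that $S$ spans, and let $\mu_S$ and $\Sigma_S$ be the mean and covariance of $Y_S$. Minimizing $\|w\|_2$ over the representations of a point $x$ gives
$$
E(S)=\big\{x\ \big|\ (x-\mu_S)^{\top}\Sigma_S^{-1}(x-\mu_S)\le |S|\lambda^2\kappa(Y_S)^2-1\big\}.
$$
Thus $E(S)$ is a Bregman ball around the trimmed mean, for the Mahalanobis divergence fitted to $S$. Its radius is chosen to make the following comparison hold.

**Lemma 4.** *If $S\cap S'$ spans and $\kappa(Y_{S'})\le\kappa(Y_S)$, then $Y_{S'}\subset E(S)$.*

Lemma 4 handles the trimming sets that overlap substantially, and Lemma 2 handles the others. Together they yield the main structural result.

**Theorem 5.** *For every sample $Y$, the intersection $K(Y)$ of the balls of all trimming sets of $Y$ is a non-empty compact convex set.*

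Both statements are proved in Section 4.2.

### 2.3 Description of the estimator

Let $T_0$ be any affine equivariant pilot estimator, for instance the sample mean. The point $T_0(Y)$ lies in the affine hull of $Y$. Otherwise, some affine bijection would fix $Y$ and move $T_0(Y)$. On the direction of this affine hull, consider the Euclidean norm
$$
\|v\|_Y=\min\Big\{\|u\|_2\ \Big|\ \sum_a u_a=0,\ \sum_a u_ay_a=v\Big\},
$$
which is proportional to the Mahalanobis norm of the sample.

**Definition 6.** The estimator $\hat T(Y)$ is the point of $K(Y)$ closest to $T_0(Y)$ for $\|\cdot\|_Y$.

This point exists and is unique by Theorem 5. Trimming sets, conditionings and the norm $\|\cdot\|_Y$ are affine invariant, and the balls are equivariant. Hence $\hat T$ is affine equivariant on all samples, including degenerate ones. It is invariant under permutations of the sample whenever $T_0$ is.

## 3 Theoretical results

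### 3.1 The maximal finite-sample breakdown point

We begin with the robustness of $\hat T$.

**Theorem 7.** *For every sample $X$,*
$$
b(\hat T,X)\ \ge\ \big\lceil n\,\beta_d(h(X)/n)\big\rceil .
$$
*More precisely, if $Y$ differs from $X$ in fewer than $n\beta_d(h(X)/n)$ points, and $\bar x$ is the mean of $X$, then*
$$
\|\hat T(Y)-\bar x\|\le\lambda\,\kappa(X)\Big(\sum_a\|x_a-\bar x\|^2\Big)^{1/2}.
$$

The proof is given in Section 5.1. The estimator does not need to know $h(X)$. The next result shows that its guarantee is optimal for all values of $h$ simultaneously.

**Theorem 8.** *Let $d\le h\le n$. For every affine equivariant estimator $T$, there is a sample $X$ with $h(X)\le h$ and*
$$
b(T,X)\ \le\ \big\lceil n\,\beta_d(h/n)\big\rceil .
$$

The proof is given in Section 5.2. It assumes no continuity, measurability or permutation invariance of $T$. The construction extends the triangle of [4b] to simplices, while keeping the clean samples as non-degenerate as required. The following small case shows the mechanism.

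**Example 9.** Let $n=6$ and $d=2$. Let $X$ be in general position and contain the four vertices of the unit square. Suppose that $T$ is affine equivariant and permutation invariant, with $b(T,X)>2$. Consider the sample formed by the three rows
$$
\{(0,0),(1,0)\},\qquad \{(0,1),(1,1)\},\qquad \{(t,2),(t+1,2)\},
$$
and let $(u,v)$ be the value of $T$ on it. Any two rows form an affine image of the unit square, so any two rows may be the clean data. As $t\to\infty$, the three choices give
$$
u=O(1),\qquad u-tv/2=O(1),\qquad u-t(v-1)=O(1).
$$
Thus $v$ tends both to $0$ and to $1$, which is impossible.

For samples in general position, Theorems 7 and 8 close the gap between (1) and (2).

**Corollary 10.** *Let $d\ge2$. The largest breakdown number that an affine equivariant estimator can guarantee at all samples in general position is*
$$
b^*(n,d)=\lceil n\beta_d(d/n)\rceil .
$$
*For $n\ge3d$, this equals $\min\{\lceil n/2\rceil,\ \lceil 2n/3\rceil-d\}$. The bound (1) is attained if and only if one of the following holds:*

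- *$n$ is even and $n\ge6d-4$;*
- *$n$ is odd and $n\ge6d-1$;*
- *$(n,d)=(4,2)$.*

The proof is given in Section 5.3. The table compares the three quantities for $d=10$.

| $n$ | 20 | 25 | 30 | 45 | 60 | 100 |
|---|---|---|---|---|---|---|
| Classical value (2) | 5 | 8 | 10 | 18 | 25 | 45 |
| **Optimum $b^*(n,10)$** | **5** | **9** | **10** | **20** | **30** | **50** |
| Classical bound (1) | 10 | 13 | 15 | 23 | 30 | 50 |

The improvement over the scatter level $(1-\delta)/2$ does not vanish with $n$ when the dimension is proportional to $n$, or when a fixed proportion of the data lies in a hyperplane. For example, $\hat T$ keeps the breakdown point of the median even if one sixth of the clean observations coincide and no hyperplane contains more than that proportion.

**Remark 11.** In [1], the adversary adds points instead of replacing them. Suppose that $s<n$ points are added to a clean sample $X$ of size $n\ge3h(X)$. Then $3h(X)<2n-s$. Since $\gamma(\varepsilon)\ge2/3-\varepsilon$ for $\varepsilon<1/2$, relation (3) shows that $X$ is a trimming set of the enlarged sample. Hence $\hat T$, computed at size $n+s$, stays bounded. Its addition breakdown point is therefore $1/2$ as soon as $n\ge3h(X)$.

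### 3.2 Location functionals

We now let $T$ be defined on all Borel probability measures on $\mathbb R^d$, with $T(g_\#Q)=gT(Q)$ for every affine bijection $g$. Set
$$
\varepsilon^*(T,P)=\inf\Big\{\varepsilon\ \Big|\ \sup_{\mathrm{TV}(P,Q)\le\varepsilon}\|T(Q)\|=\infty\Big\},\qquad \Delta(P)=\sup_{H\text{ hyperplane}}P(H).
$$

**Theorem 12.** *Let $\delta\in(0,1)$.*

1. *There is an affine equivariant functional $T$ such that $\varepsilon^*(T,P)\ge\beta_d(\delta)$ whenever $\Delta(P)<\delta$.*
2. *Every affine equivariant functional satisfies $\inf\{\varepsilon^*(T,P)\mid\Delta(P)<\delta\}\le\beta_d(\delta)$.*

The proof is given in Section 5.4. Trimming sets are replaced there by sub-measures, as in [1]. In particular, one functional has breakdown point $1/2$ at every distribution with $\Delta(P)<1/6$. For $d\ge2$, the constant $1/6$ cannot be increased.

### 3.3 Efficiency and scope of the results

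The projection in Definition 6 can be made inactive on typical data.

**Proposition 13.** *Let $Y$ be an i.i.d. sample from a distribution $P$ with $\Delta(P)=0$, and let $T_0$ be measurable. Then $\mathbb P(\hat T(Y)\ne T_0(Y))\to0$ as $\lambda\to\infty$.*

The proof is given in Section 5.5. We may therefore choose $\lambda=\lambda_n$ so that this probability is at most $1/n$ under the standard Gaussian law. By equivariance, the same then holds under every non-degenerate Gaussian law. At these laws $\hat T$ has the limit distribution of its pilot, and it is fully efficient if the pilot is the mean.

Two limitations should be kept in mind. First, Theorem 8 concerns the worst sample in a class. We do not determine whether more can be guaranteed at *almost every* sample when $n<6d-2$. Second, $\hat T$ is designed to settle a question of existence. Its definition involves exponentially many subsets, and the bias bound of Theorem 7 can be very large.

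## 4 Proofs for Section 2

### 4.1 Proof of Lemma 2

Let $M_i$ be the complement of $S_i$, and let $\varepsilon_i=\mathbb P(M_i)$. We may assume that $\varepsilon_1$ is the largest of these numbers. Suppose, for a contradiction, that $\mathbb P(\bigcup_iM_i)=1$.

Then $L\varepsilon_1\ge1$, so $\ell:=\ell(\varepsilon_1)\le L\le d+1$. Since $\varepsilon_1<\beta_d(\delta_1)\le1/2$, we also have $\ell\ge3$. Relation (3) now gives
$$
\delta_1<\gamma(\varepsilon_1)\le1-2\varepsilon_1+\frac{\ell\varepsilon_1-1}{\ell}=1-\varepsilon_1-\frac1\ell .
$$
For $j\ne1$, we have $\varepsilon_1+\varepsilon_j\ge\mathbb P(M_1\cup M_j)\ge1-\delta_1$. Hence $1/\ell<\varepsilon_j\le\varepsilon_1$, so that $\ell(\varepsilon_j)=\ell$ for every $j$. Applying (3) again, we obtain $\delta_j<\gamma(\varepsilon_j)$ for every $j$.

For $i\ne j$, it follows that
$$
\begin{aligned}
\mathbb P(M_i\cap M_j)&=\varepsilon_i+\varepsilon_j-1+\mathbb P(S_i\cap S_j)\\
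&<\varepsilon_i+\varepsilon_j-1+\frac{\gamma(\varepsilon_i)+\gamma(\varepsilon_j)}2
=\frac{(\ell\varepsilon_i-1)+(\ell\varepsilon_j-1)}{\ell(\ell-1)} .
\end{aligned}
$$
Sum this inequality over $1\le i<j\le\ell$. Each index occurs $\ell-1$ times, so
$$
\sum_{i<j\le\ell}\mathbb P(M_i\cap M_j)<\sum_{i\le\ell}\varepsilon_i-1 .
$$
Bonferroni's inequality then gives $\mathbb P(M_1\cup\dots\cup M_\ell)>1$, a contradiction. ∎

### 4.2 Proofs of Lemma 4 and Theorem 5

For Lemma 4, choose a basis $B\subset S\cap S'$. Every point of $Y_{S'}$ is an affine combination of $Y_B$, with coefficients of norm at most $\kappa(Y_{S'})\le\kappa(Y_S)$. Since $B\subset S$, this point belongs to $E(S)$. ∎

For Theorem 5, only non-emptiness needs a proof. We use Helly's theorem: a finite family of convex subsets of $\mathbb R^d$ has a common point if every subfamily with at most $d+1$ members has one.

List the trimming sets by non-decreasing conditioning, with ties broken arbitrarily. Go through the list, and *retain* a set $S$ unless $S\cap S'$ spans for some set $S'$ retained earlier.

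If $S$ and $S'$ are distinct retained sets, then $Y_{S\cap S'}$ lies in a hyperplane. Consequently,
$$
|S\cap S'|\le\min\{h(Y_S),h(Y_{S'})\}.
$$
We apply Lemma 2 to the uniform probability on $[n]$, with $\delta_i=h(Y_{S_i})/n$. It shows that any $d+1$ or fewer retained sets share an index. By Helly's theorem, there is a point $x$ that belongs to $\operatorname{conv}(Y_{S'})$ for every retained $S'$.

Let $S$ be any trimming set. If $S$ is retained, then $x\in\operatorname{conv}(Y_S)\subset E(S)$. Otherwise, there is a retained set $S'$ such that $S\cap S'$ spans and $\kappa(Y_{S'})\le\kappa(Y_S)$. Lemma 4 and the convexity of $E(S)$ then give $x\in\operatorname{conv}(Y_{S'})\subset E(S)$. Hence $x\in K(Y)$. ∎

## 5 Proofs for Section 3

### 5.1 Proof of Theorem 7

Let $S=\{a\mid y_a=x_a\}$. Then $Y_S=X_S$, so $h(Y_S)\le h(X)$ and $\kappa(Y_S)\le\kappa(X)$. Since $\beta_d$ is non-increasing,
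$$
1-|S|/n<\beta_d(h(X)/n)\le\beta_d(h(Y_S)/n).
$$
Thus $S$ is a trimming set of $Y$, and $\hat T(Y)\in E(S)$. We may therefore write
$$
\hat T(Y)-\bar x=\sum_{a\in S}w_a(x_a-\bar x),\qquad\|w\|_2\le\lambda\kappa(X).
$$
The Cauchy–Schwarz inequality gives the stated bound. This bound does not depend on $Y$, which proves the claim on $b(\hat T,X)$. ∎

### 5.2 Proof of Theorem 8

Let $m=\lceil n\beta_d(h/n)\rceil$, so that $1\le m\le\lceil n/2\rceil<n$. Set
$$
\ell=\lceil n/m\rceil,\qquad e=\ell m-n,\qquad \sigma=2m-n+h .
$$
Then $0\le e<m$. By (3), applied with $\varepsilon=m/n$ and $\delta=h/n$,
$$
2\le\ell\le d+1,\qquad e\le\binom\ell2\sigma .
$$
We construct $\ell$ samples, and show that $T$ breaks down at one of them with $m$ replacements.

**Step 1: the corrupted indices.** Choose integers $e_{ij}=e_{ji}\in[0,\sigma]$, for $i\ne j$ in $[\ell]$, such that $\sum_{i<j}e_{ij}=e$. Build sets $M_1,\dots,M_\ell$ as follows.

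- For each pair $i<j$, create $e_{ij}$ indices that belong exactly to $M_i$ and $M_j$.
- For each $i$, create $m-\sum_{j\ne i}e_{ij}$ *private* indices that belong only to $M_i$.

The total number of indices is $e+(\ell m-2e)=n$. We thus obtain a cover of $[n]$ by sets of size $m$. Each set has at least $m-e\ge1$ private indices, and $|M_i\cup M_j|\ge2m-\sigma=n-h$ for $i\neq j$.

Let $i\in[\ell]$, and let $C\subset[\ell]\setminus\{i\}$ be non-empty. Then
$$
\Big|[n]\setminus\Big(M_i\cup\bigcup_{j\in C}M_j\Big)\Big|\le h+1-|C| . \tag{4}
$$
Indeed, for $j_0\in C$, at most $h$ indices lie outside $M_i\cup M_{j_0}$. These include a private index of each of the other $|C|-1$ sets.

**Step 2: a configuration in one more dimension.** For $a\in[n]$, define $z_a\in\mathbb R^{d+2}$ as follows. For $j\le\ell$, its $j$-th coordinate is zero if $a\notin M_j$. All its other coordinates are *free*.

For each $i\in[\ell]$, define a family $Z^i=(z^i_a)_{a\in[n]}$. If $a\notin M_i$, set $z_a^i=z_a$. If $a\in M_i$, let $z^i_a$ be a new vector whose $i$-th coordinate is zero and whose other coordinates are all free. Give all the free coordinates positive, algebraically independent values.

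Every vector of $Z^i$ has zero $i$-th coordinate. We claim that any $h+1$ of these vectors linearly span the $(d+1)$-dimensional space defined by this condition. The claim is void if $h=n$.

By Hall's theorem, the $d+1$ remaining coordinates can be matched to distinct vectors in which they are free, provided that the following holds: for every set $C$ of these coordinates, at least $|C|$ of the $h+1$ vectors have a free coordinate in $C$. There are two cases.

- If $C$ contains a coordinate larger than $\ell$, all $h+1\ge d+1\ge|C|$ vectors qualify.
- If $C\subset[\ell]\setminus\{i\}$, the vectors that fail to qualify are among those counted in (4). At least $|C|$ vectors remain.

A matching therefore exists. The corresponding minor is a non-zero polynomial with integer coefficients in the free coordinates, so it does not vanish. This proves the claim.

Every vector has a positive entry among its first $\ell$ coordinates. Rescale each vector so that these coordinates sum to one, which preserves the claim. From now on, write $z(j)$ for the $j$-th coordinate of $z$, and set
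$$
A=\{z\mid z(1)+\dots+z(\ell)=1\},\qquad H_i=\{z\in A\mid z(i)=0\}.
$$
The affine space $H_i$ has dimension $d$ and contains $Z^i$. By the claim, no hyperplane of $H_i$ contains more than $h$ points of $Z^i$.

**Step 3: degenerate projections.** Identify $\mathbb R^d$ with the $d$-dimensional affine space $F=\{z\in A\mid z(d+2)=0\}$. Let $v=(1,\dots,1,1-\ell)\in\mathbb R^\ell$. Its entries are non-zero and sum to zero. For $t>0$, define the affine map $\pi_t:A\to F$ by
$$
\pi_t(z)(j)=\begin{cases}z(j)+t\,v(j)\,z(d+2)&\text{if } j\le\ell,\\ z(j)&\text{if }\ell<j\le d+1,\\ 0&\text{if } j=d+2.\end{cases}
$$
For $z\in H_i$, we have
$$
\pi_t(z)(i)=t\,v(i)\,z(d+2). \tag{5}
$$
So $\pi_t(z)$ determines $z(d+2)$, and then all of $z$. The restriction of $\pi_t$ to $H_i$ is therefore an affine bijection onto $F$. Define
$$
X^i=\pi_1(Z^i),\qquad Y^t=(\pi_t(z_a))_{a\in[n]},\qquad g_{i,t}=\pi_1\circ(\pi_t|_{H_i})^{-1}.
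$$
By Step 2, $h(X^i)\le h$. The map $g_{i,t}$ is an affine bijection of $F$, and $g_{i,t}Y^t$ agrees with $X^i$ outside $M_i$. By (5), $g_{i,t}(y)(i)=y(i)/t$ for every $y\in F$.

Suppose that $b(T,X^i)>m$ for every $i\in[\ell]$. Then $T(g_{i,t}Y^t)=g_{i,t}T(Y^t)$ is bounded uniformly in $t$. Its $i$-th coordinate is $T(Y^t)(i)/t$. Hence $T(Y^t)(i)\to0$ as $t\to0$, for each $i\in[\ell]$. But these $\ell$ coordinates sum to one, since $T(Y^t)\in F$. This contradiction shows that $b(T,X^i)\le m$ for some $i$. ∎

### 5.3 Proof of Corollary 10

The formula for $b^*(n,d)$ follows from Theorems 7 and 8 with $h=d$. If $n\ge3d$, then $d/n\le1/3$ and $\beta_d(d/n)=\min\{1/2,\,2/3-d/n\}$. This gives the second formula.

Let $m=\lceil n/2\rceil-1$. The bound (1) is attained exactly when $m/n<\beta_d(d/n)$.

If $n\ne4$, then $1/3\le m/n<1/2$, so $\ell(m/n)=3\le d+1$. By (3), the condition becomes $3d<2n-3m$. This means $n>6d-6$ for even $n$, and $n>6d-3$ for odd $n$.

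If $n=4$, then $\ell(m/n)=4$ and $\gamma(m/n)=1/2\le d/4$. The condition becomes $d+1<4$, that is, $d=2$. ∎

### 5.4 Proof of Theorem 12

**Construction of the functional.** Let $\mu$ be a non-zero, compactly supported measure. For an affine function $f:\mathbb R^d\to\mathbb R$, write $\|f\|_\mu=\max_{\operatorname{supp}\mu}|f|$.

A *trimming* of $Q$ is a pair $(\mu,\kappa)$, where $\mu\le Q$ has compact support and $\kappa\ge1$, such that
$$
1-\mu(\mathbb R^d)<\beta_d(\delta),\qquad \mu\big(\{|f|<\|f\|_\mu/\kappa\}\big)\le\delta\quad\text{for every affine }f .
$$
To such a pair we associate
$$
E(\mu,\kappa)=\{x\mid |f(x)|\le\kappa\|f\|_\mu\text{ for every affine }f\}.
$$
This set is compact and convex, and contains $\operatorname{supp}\mu$.

We first prove the analogue of Lemma 4. Consider two trimmings $(\mu,\kappa)$ and $(\mu',\kappa')$ with $\kappa'\le\kappa$ and $(\mu\wedge\mu')(\mathbb R^d)>\delta$. For every affine $f$, the measure $\mu\wedge\mu'$ gives mass at most $\delta$ to $\{|f|<\|f\|_{\mu'}/\kappa'\}$. Some point of both supports therefore lies outside this set. It follows that $\|f\|_{\mu'}\le\kappa\|f\|_\mu$ for every $f$, and hence
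$$
\operatorname{supp}\mu'\subset E(\mu,\kappa). \tag{6}
$$

Now take finitely many trimmings, listed by non-decreasing $\kappa$. Retain $(\mu,\kappa)$ unless $(\mu\wedge\mu')(\mathbb R^d)>\delta$ for some earlier retained $(\mu',\kappa')$. On $\mathbb R^d\times[0,1]$, equipped with the product of $Q$ and Lebesgue measure, consider the events
$$
S_\mu=\Big\{(x,u)\ \Big|\ x\in\operatorname{supp}\mu,\ u\le\tfrac{d\mu}{dQ}(x)\Big\}.
$$
The event $S_\mu$ has probability $\mu(\mathbb R^d)$, and $S_\mu\cap S_{\mu'}$ has probability $(\mu\wedge\mu')(\mathbb R^d)$. By Lemma 2, the supports of any $d+1$ or fewer retained measures intersect. By Helly's theorem, the convex hulls of all the retained supports have a common point. By (6), this point lies in $E(\mu,\kappa)$ for every trimming in the finite list.

If $Q$ has at least one trimming, compactness shows that the intersection of all the sets $E(\mu,\kappa)$ is non-empty. Let $K(Q)$ be this intersection.

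If $Q$ has no trimming, let $K(Q)$ be the set of points $x$ such that every closed half-space containing $x$ has $Q$-mass at least $1/(d+1)$. This set is compact and convex, and the centerpoint theorem [10] states that it is non-empty.

In both cases, let $T(Q)$ be the centroid of $K(Q)$ for Lebesgue measure on its affine hull. Then $T$ is affine equivariant and $T(Q)\in K(Q)$.

**Proof of the first assertion.** Let $\Delta(P)<\delta$ and $\varepsilon<\beta_d(\delta)$. Choose a closed ball $B=\bar B(0,R)$, with $R>0$, such that $P(B^c)<\beta_d(\delta)-\varepsilon$. There is $\kappa\ge1$ such that
$$
P\big(B\cap\{|f|<\max\nolimits_B|f|/\kappa\}\big)\le\delta\quad\text{for every affine }f . \tag{7}
$$
Otherwise, there would be affine functions $f_j$ with $\max_B|f_j|=1$ and $P(B\cap\{|f_j|<1/j\})>\delta$. A subsequence would converge uniformly on $B$ to a non-zero affine function $f$. We would then have $P(|f|\le\eta)\ge\delta$ for all $\eta>0$, so $P(f=0)\ge\delta$. This contradicts $\Delta(P)<\delta$.

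Let $\mathrm{TV}(P,Q)\le\varepsilon$, and let $\mu$ be the restriction of $P\wedge Q$ to $B$. Its mass is at least $1-\varepsilon-P(B^c)>1-\beta_d(\delta)$. Since $\mu\le P$ and $\|f\|_\mu\le\max_B|f|$, inequality (7) shows that $(\mu,\kappa)$ is a trimming of $Q$. Therefore
$$
T(Q)\in E(\mu,\kappa)\subset\bar B(0,\kappa R),
$$
where $\kappa$ and $R$ do not depend on $Q$. Hence $\varepsilon^*(T,P)\ge\beta_d(\delta)$.

**Proof of the second assertion.** Take $n$ large and $h=\lceil n\delta\rceil-1\ge d$. Restricted to empirical measures of size $n$, any affine equivariant functional $T$ is an affine equivariant estimator. Replacing $m$ points moves the empirical measure by at most $m/n$ in total variation. Theorem 8 therefore provides an empirical measure $P$ with
$$
\Delta(P)\le h/n<\delta,\qquad \varepsilon^*(T,P)\le\beta_d(h/n)+1/n .
$$
Let $n\to\infty$ and use the continuity of $\beta_d$. ∎

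### 5.5 Proof of Proposition 13

Since $\Delta(P)=0$, the sample $Y$ is almost surely in general position. We check that every trimming set then spans.

A trimming set is non-empty. Suppose that $1\le|S|\le d$, and let $\varepsilon=1-|S|/n$. Then $\varepsilon\ge1/(d+1)$, because $n\ge d+1$. Moreover,
$$
\gamma(\varepsilon)\le1-\varepsilon=h(Y_S)/n,
$$
where the inequality follows from $\ell\varepsilon-1<\varepsilon$ and $\ell\ge2$. By (3), $S$ is not a trimming set. Every trimming set thus has at least $d+1$ elements, and so it spans.

The trimming sets do not depend on $\lambda$, and each of their finitely many balls increases to $\mathbb R^d$ as $\lambda\to\infty$. Almost surely, $T_0(Y)\in K(Y)$ for all large $\lambda$, and then $\hat T(Y)=T_0(Y)$. Dominated convergence completes the proof. ∎
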